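\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\MinVol}{MinVol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Minimal Volume of Even-dimensional Spheres]{Minimal Volume of Even-dimensional Spheres: the case of metrics with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C20; Secondary 53C23, 57S15}

\begin{abstract}
It is an open question whether the round metric has the least volume among the metrics with $|K|\leq1$ on an even-dimensional sphere. We prove that it does, and is the only minimizer, among metrics with enough symmetry. On $S^{4}$ it suffices that the number of isometries exceed a universal constant. In every even dimension it suffices that the cohomogeneity be at most three, and then only the bound $K\leq1$ is needed. Both statements come from a sharp inequality between the volume and the Euler characteristic of a closed manifold. The question for metrics with little or no symmetry is not settled here.
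\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, smooth manifold of dimension $n$. Its \textit{minimal volume} $\MinVol(M)$, introduced by Gromov in \cite{Gro}, is the infimum of the volumes of the Riemannian metrics on $M$ whose sectional curvature $K$ satisfies $|K|\leq1$. We write $\omega_{k}$ for the volume of the unit sphere $S^{k}$, so that $\omega_{0}=2$, $\omega_{2}=4\pi$ and $\omega_{4}=8\pi^{2}/3$. A metric is called \textit{round} if $K\equiv1$.

Few positive values of this invariant are known. For surfaces, the Gauss--Bonnet formula gives $\MinVol(M)=2\pi|\chi(M)|$. For hyperbolic manifolds, the infimum is attained by the hyperbolic metric (see \cite{BCG}). Odd-dimensional spheres collapse along the Hopf fibers, and so their minimal volume is zero (cf. \cite{CG}). In even dimensions the Euler characteristic forbids such a collapse. This leads to the following question, which goes back to the introduction of the invariant (see \cite{Gro} and \cite[Chapter 11]{Ber}).

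\begin{problem}\label{question}
Let $n\geq4$ be even. Does every metric on $S^{n}$ with $|K|\leq1$ have volume at least $\omega_{n}$?
\end{problem}

The answer is affirmative when $0<K\leq1$, by Klingenberg's estimate of the injectivity radius \cite{Kli}. More generally, one may ask whether
\begin{equation}\label{sharp}
\Vol(M)\geq\frac{\omega_{n}}{2}\,\chi(M).
\end{equation}
Ville \cite{Vil} proved this for sufficiently pinched metrics. Under the sole assumption $|K|\leq1$, pointwise estimates of the Chern--Gauss--Bonnet integrand give (\ref{sharp}) with a smaller constant (cf. \cite{BK}). That method cannot give the sharp constant: already in dimension $4$, the integrand can be $17/9$ times that of the round sphere (see Section \ref{further}).

We shall make no assumption on pinching or on the sign of the curvature. We assume instead that the metric has symmetries. Our main result is the following.

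\begin{theorem}\label{main}
For every closed, connected $4$-manifold $M$ there is an integer $N(M)$ for which the following holds. Let $(M,g)$ be a closed, connected Riemannian manifold of even dimension $n\geq4$ with $K\leq1$. Assume one of these conditions:
\begin{enumerate}
\item[a.] $g$ has a Killing field whose zero set has dimension at most $2$,
\item[b.] $n=4$, $K\geq-1$ and $g$ has at least $N(M)$ isometries.
\end{enumerate}
Then inequality (\ref{sharp}) holds. Equality occurs if and only if $(M,g)$ is the round $S^{n}$ or the round $\mathbb{RP}^{n}$.
\end{theorem}

In dimension $4$, every nonzero Killing field satisfies (a). In higher dimensions, condition (a) can be read from two usual measures of symmetry.

\begin{definition}
The \textit{cohomogeneity} of $g$ is the least codimension of an orbit of its isometry group. The \textit{symmetry rank} of $g$ is the dimension of a maximal torus of this group.
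\end{definition}

\begin{corollary}\label{spheres}
Let $n\geq4$ be even and let $g$ be a metric on $S^{n}$ satisfying one of these conditions:
\begin{enumerate}
\item[i.] $K\leq1$ and $g$ has cohomogeneity at most $3$,
\item[ii.] $K\leq1$ and $g$ has symmetry rank at least $n/2-1$,
\item[iii.] $n=4$, $|K|\leq1$ and $g$ has at least $N(S^{4})$ isometries.
\end{enumerate}
Then $\Vol(S^{n},g)\geq\omega_{n}$, with equality only if $g$ is round.
\end{corollary}

This answers Question \ref{question} for these classes of metrics, but it falls short of a complete answer. In dimension $4$, what remains open is the case of metrics whose isometry group is finite and of order less than a universal constant.

The proof localizes the Euler characteristic on the fixed set of a Killing field or of an isometry. That set consists of points and surfaces, where the sharp inequality is known. We then show that a large enough part of it has an embedded normal tube of radius $\pi/2$. For a finite group, the manifold may be collapsed along the fixed set, and the tube is built only over the non-collapsed part. We show that this part already has the required area.

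Three classical ideas enter the argument. Kobayashi \cite{Ko1} observed that zeros of a Killing field lying in different components are conjugate to each other. The comparison for the volume element of a tube comes from the work of Heintze--Karcher and Eschenburg--Heintze (see \cite{HK} and \cite{EH}); we reprove it because we need the equality case. Finally, the remark that a small rotation must fix a shortest loop is borrowed from the proofs of the theorems of Bieberbach and Gromov on flat and almost flat manifolds (cf. \cite{BuK}).

\section{Comparison Geometry}\label{comparison}

Throughout this section, $M$ is a closed Riemannian manifold with $K\leq1$. For $p\in M$, let $B_{p}$ be the open ball of radius $\pi$ in $T_{p}M$, and put $\rho(v)=|v|$. The map $\exp_{p}$ is a local diffeomorphism on $B_{p}$, and we denote the pulled back metric by $g_{p}$. The Gauss lemma and the Rauch and Hessian comparison theorems give the following facts (see \cite{Pet}).

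\begin{enumerate}
\item[(C1)] The function $\rho$ is $1$-Lipschitz for $g_{p}$. Thus a path of length $a$ starting at $\exp_{p}w$ has a lift starting at $w$, provided that $|w|+a<\pi$.
\item[(C2)] $g_{p}\geq d\rho^{2}+\sin^{2}\!\rho\;g_{S^{n-1}}$. The right-hand side is the round metric in polar coordinates.
\item[(C3)] $\Hess(\cos\rho)\leq-(\cos\rho)\,g_{p}$.
\item[(C4)] If also $K\geq-1$, the differential of $\exp_{p}$ at $v\in B_{p}$ has norm at most $\sinh|v|/|v|$.
\end{enumerate}

Let $\ell_{M}(p)\in(0,\infty]$ be the length of a shortest nonconstant geodesic loop based at $p$. This function is lower semicontinuous. By Klingenberg's lemma, the injectivity radius satisfies
\[
\min\{\pi,\ell_{M}(p)/2\}\leq\inj(p)\leq\ell_{M}(p)/2.
\]
In particular, if $\ell_{M}(p)<2\pi$, then $\inj(p)=\ell_{M}(p)/2$ and a shortest loop at $p$ is simple.

We shall use the following form of the Cheeger--Gromov--Taylor estimate (see \cite[Theorem 4.7]{CGT}), and also Bol's isoperimetric inequality (see \cite[\S2.2]{BZ}).

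\begin{theorem}[Cheeger--Gromov--Taylor]\label{CGT}
For every $n$ there is $\iota\in(0,1)$ with the following property. If $x,y$ are points of a closed $n$-manifold with $|K|\leq1$, and if $\inj(x)\geq1/8$ and $d(x,y)\leq\pi$, then $\inj(y)\geq\iota$.
\end{theorem}

\begin{theorem}[Bol]\label{Bol}
A Riemannian disk with $K\leq1$, area $A$ and piecewise smooth boundary of length $L$ satisfies $L^{2}\geq A(4\pi-A)$.
\end{theorem}

We next recall some facts on fixed sets (see \cite{Ko1} and \cite[Chapter II]{Ko2}). The zero set of a nonzero Killing field on $M$ is a finite disjoint union of closed totally geodesic submanifolds of positive even codimension. Its Euler characteristic is $\chi(M)$. The fixed set $\Fix(\psi)$ of an isometry $\psi$ is also a finite disjoint union of closed totally geodesic submanifolds. They have even codimension if $\psi$ preserves an orientation of $M$. The Euler characteristic of $\Fix(\psi)$ is the Lefschetz number of $\psi$, and the tensor $d\psi$ is parallel along $\Fix(\psi)$.

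Isometries of large order will be supplied by the main theorem of \cite{Mun}.

\begin{theorem}[Mundet i Riera]\label{Mundet}
Let $M$ be a closed, connected, oriented smooth $4$-manifold with $\chi(M)\neq0$. There is a constant $C(M)$ such that every finite group acting smoothly and effectively on $M$ has an abelian subgroup of index at most $C(M)$ which is generated by two elements.
\end{theorem}

\section{Tubes around Fixed Sets}

In this section, $M$ is a closed, connected Riemannian $n$-manifold with $K\leq1$. We first establish three lemmas in which symmetry plays no role, and then prove Theorem \ref{main}. The volume of a finite set is understood to be its cardinality.

\subsection{Preliminary results}

Let $F=F_{1}\sqcup\ldots\sqcup F_{l}$ be a union of closed, connected, totally geodesic submanifolds of $M$, of dimensions $f_{j}\leq n-2$.

\begin{definition}
A subset $U\subset F$ is \textit{tight in $F$} if every geodesic of $M$ of length less than $\pi$ with both endpoints in $U$ is contained in $F$.
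\end{definition}

The geodesics in this definition need not be minimizing, and their endpoints may coincide.

\begin{lemma}\label{injective}
If $U$ is tight in $F$, the exponential map is injective on the set of vectors normal to $F$ which are based in $U$ and have length less than $\pi/2$.
\end{lemma}

\begin{proof}
Let $v,v'$ be two such vectors, based at $x,x'\in U$ and of lengths $r,r'$, with $\exp v=\exp v'=y$. Reversing the two geodesics gives vectors $w,w'\in T_{y}M$ of lengths $r,r'$ with $\exp_{y}w=x$ and $\exp_{y}w'=x'$. It suffices to prove that $w=w'$. Assume the contrary.

The broken path from $w$ to $w'$ through the origin has $g_{y}$-length $r+r'<\pi$. By (C1), every path from $w$ to $w'$ of length at most $r+r'$ stays in the compact set $\{\rho\leq r+r'\}\subset B_{y}$. Hence $w$ and $w'$ are joined by a unit speed minimizing geodesic $\tilde{\sigma}:[0,L]\rightarrow B_{y}$ with $0<L<\pi$. Its projection to $M$ joins $x$ to $x'$, and so it lies in $F$.

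Put $u=\cos(\rho\circ\tilde{\sigma})$. The gradient of $\cos\rho$ at $w$ projects to a multiple of $v$, which is normal to $F$. Thus $u'(0)=0$, and likewise $u'(L)=0$. By (C3) we have $u''+u\leq0$. Since $\cos(t-L/2)>0$ on $[0,L]$, integration by parts gives
\[
0\geq\int_{0}^{L}(u''+u)\cos(t-L/2)\,dt=(\cos r+\cos r')\sin(L/2)>0.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{volume}
If $U$ is open and tight in $F$, then
\begin{equation}\label{tube}
\frac{\Vol(M)}{\omega_{n}}\geq\sum_{j=1}^{l}\frac{\Vol(U\cap F_{j})}{\omega_{f_{j}}}.
\end{equation}
Suppose that equality holds, that $U=F$, and that each $F_{j}$ is a point or a round surface. Then $M$ is round.
\end{lemma}

\begin{proof}
Fix a component $F_{j}$ and write $f=f_{j}$ and $k=n-f-1$. Let $\gamma$ be a unit speed geodesic leaving $F_{j}$ orthogonally at $x$. By parallel transport, we split $\gamma'(t)^{\perp}=E_{1}(t)\oplus E_{2}(t)$ orthogonally, with $E_{1}(0)=T_{x}F_{j}$. Since $F_{j}$ is totally geodesic, the differential of the normal exponential map is given by the Jacobi fields $J=J_{1}+J_{2}$ with $J(0)\in E_{1}(0)$ and $J'(0)\in E_{2}(0)$. For such a field and for $0<t<\pi/2$, we have
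\begin{align}
\langle J',J\rangle(t) & =\int_{0}^{t}\left(|J'|^{2}-\langle R(J,\gamma')\gamma',J\rangle\right)ds\;\geq\int_{0}^{t}\left(|J'|^{2}-|J|^{2}\right)ds\label{index}\\
& =\int_{0}^{t}\left(|J_{1}'+J_{1}\tan s|^{2}+|J_{2}'-J_{2}\cot s|^{2}\right)ds-|J_{1}(t)|^{2}\tan t+|J_{2}(t)|^{2}\cot t.\nonumber
\end{align}
If $J(t)=0$, the last integral vanishes. Then $J_{1}$ and $J_{2}$ are parallel fields multiplied by $\cos s$ and $\sin s$, and hence $J=0$. So the values $J(t)$ fill $\gamma'(t)^{\perp}$, and there is a symmetric operator $S(t)$ with $J'(t)=S(t)J(t)$.

Let $\Theta(t)$ be the Jacobian along $\gamma$ of the map $(v,t)\mapsto\exp(tv)$, where $v$ ranges over the unit normal bundle with its connection metric. Taking traces in (\ref{index}), we obtain
\[
(\log\Theta)'=\operatorname{tr}S\geq-f\tan t+k\cot t.
\]
As $\Theta(t)/t^{k}\rightarrow1$ when $t\rightarrow0$, it follows that $\Theta(t)\geq\cos^{f}t\,\sin^{k}t$. The decomposition of $S^{n}$ as the join of $S^{f}$ and $S^{k}$ shows that
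\[
\omega_{k}\int_{0}^{\pi/2}\cos^{f}t\,\sin^{k}t\,dt=\frac{\omega_{n}}{\omega_{f}}.
\]
Together with Lemma \ref{injective}, this proves (\ref{tube}).

Now make the additional assumptions of the statement. The open tube of radius $\pi/2$ around $F$ has full measure, and so it is dense. By continuity, $\Theta(t)=\cos^{f}t\,\sin^{k}t$ along every normal geodesic. Hence, for all $J$, the inequality in (\ref{index}) is an equality and the last integral vanishes. This has two consequences. First, up to parallel transport,
\begin{equation}\label{model}
J(t)=J(0)\cos t+J'(0)\sin t.
\end{equation}
Second, every plane containing $\gamma'(t)$ has curvature $1$. By continuity this also holds at $t=0$.

At a point $x\in F$, take an orthonormal basis made of vectors tangent or normal to $F$. All its coordinate planes have curvature $1$, so the scalar curvature at $x$ is $n(n-1)$. Since $K\leq1$, every sectional curvature at $x$ equals $1$. By the Ricci equation, the normal connection of $F$ is flat. In a local parallel trivialization of the normal bundle, (\ref{model}) shows that the metric of the tube is
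\[
dt^{2}+\cos^{2}t\;g_{F_{j}}+\sin^{2}t\;g_{S^{k}}.
\]
This metric is round. Since the tube is dense, $M$ is round.
\end{proof}

The last lemma says that the Gauss--Bonnet bound for the area of a surface still holds after its collapsed part is discarded.

\begin{lemma}\label{surface}
Let $\Sigma$ be a sphere or a projective plane with a metric satisfying $|K|\leq1$. Put $U_{\Sigma}=\{x\in\Sigma\;;\;\ell_{\Sigma}(x)>1/4\}$. Then $\Area(U_{\Sigma})\geq2\pi\chi(\Sigma)$. If equality holds, then $U_{\Sigma}=\Sigma$ and $\Sigma$ is round.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ is a sphere. We prove both assertions for the smaller set $V=\{\ell_{\Sigma}>1/2\}$. If $V=\Sigma$, they follow from the Gauss--Bonnet formula. Assuming $V\neq\Sigma$, we shall show that $\Area(V)>4\pi$.

Call a closed disk $D\subset\Sigma$ a \textit{bulb} if its boundary is a simple geodesic loop of length at most $1/2$. Its \textit{depth} is the maximum of $d(\cdot,\partial D)$ on $D$. A shortest loop at a point outside $V$ divides $\Sigma$ into two bulbs. It is therefore enough to prove that $\Area(V\cap D)>2\pi$ for every bulb $D$.

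Suppose that $D$ contains a point $x\notin V$ with $d(x,\partial D)>1/2$. A shortest loop at $x$ stays at distance more than $1/4$ from $\partial D$. It bounds a bulb inside $D$, whose depth is smaller by at least $1/4$. After finitely many such replacements, we may assume that $V$ contains all points of $D$ at distance more than $1/2$ from $\partial D$.

Let $A$ be the area of $D$. As $\partial D$ has at most one corner, the Gauss--Bonnet formula gives $A\geq\int_{D}K\geq\pi$. Theorem \ref{Bol} gives $A(4\pi-A)\leq1/4$, and so $A>3\pi$. The set $D-V$ lies in the closed ball of radius $3/4$ about the base point of $\partial D$. Since $K\geq-1$, its area is at most $2\pi(\cosh(3/4)-1)<\pi$. Hence $\Area(V\cap D)>2\pi$.

Suppose now that $\Sigma$ is a projective plane. Let $\tilde{\Sigma}$ be its double cover, with covering involution $a$, and let $V\subset\tilde{\Sigma}$ be as above. Every $x\in V$ has $\inj(x)>1/4$. If we had $d(x,a(x))\leq1/4$, then $a$ would reverse the unique minimizing segment from $x$ to $a(x)$ and fix its midpoint, which is impossible. Hence $V$ projects into $U_{\Sigma}$, and both assertions follow from the case of the sphere.
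\end{proof}

\subsection{Proof of Theorem \ref{main}}

The round $S^{n}$ and $\mathbb{RP}^{n}$ give equality in (\ref{sharp}), and they are the only closed round manifolds of even dimension $n$. So we must prove (\ref{sharp}) and show that equality forces $M$ to be round. We may assume that $\chi(M)>0$.

If the isometry group is infinite in case (b), it is a compact Lie group of positive dimension, and condition (a) holds. Two cases remain.

\subsubsection{Case where there is a Killing field}

The following statement holds in every dimension and for any zero set.

\begin{theorem}[continuous symmetry]\label{Killing}
Let $X$ be a nonzero Killing field on a closed, connected $n$-manifold $M$ with $K\leq1$. Let $F_{1},\ldots,F_{l}$ be distinct components of its zero set, of dimensions $f_{j}$. Then their union $F$ is tight in itself, and
\[
\frac{\Vol(M)}{\omega_{n}}\geq\sum_{j=1}^{l}\frac{\Vol(F_{j})}{\omega_{f_{j}}}.
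\]
\end{theorem}

\begin{proof}
Let $\sigma$ be a geodesic of length less than $\pi$ with endpoints in $F$. The restriction of $X$ to $\sigma$ is a Jacobi field which vanishes at both ends. There are no conjugate points on $\sigma$, so $X$ vanishes along it. Being connected, $\sigma$ lies in $F$. The inequality now follows from Lemma \ref{volume}.
\end{proof}

Assume condition (a), and let $F$ be the union of those components of the zero set which have positive Euler characteristic. If $F_{j}$ is a point, then $\Vol(F_{j})/\omega_{0}=\chi(F_{j})/2$. If $F_{j}$ is a surface, it has curvature at most $1$ because it is totally geodesic. Then $\Vol(F_{j})/\omega_{2}\geq\chi(F_{j})/2$, with equality only if $F_{j}$ is round. Theorem \ref{Killing} yields
\[
\frac{\Vol(M)}{\omega_{n}}\geq\frac{\chi(F)}{2}\geq\frac{\chi(M)}{2}.
\]
If equality holds in (\ref{sharp}), the second part of Lemma \ref{volume} applies, and $M$ is round.

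\subsubsection{Case where the isometry group is finite}

The Killing field will be replaced by an isometry which rotates by small angles. Let $\iota$ be the constant of Theorem \ref{CGT}, and set
\[
\theta=\frac{\iota}{2\sinh\pi}.
\]

\begin{theorem}[small rotations]\label{rotations}
Suppose that $|K|\leq1$. Let $\psi$ be an isometry of $M$ and let $x\in\Fix(\psi)$ satisfy $\Vert d\psi_{x}-Id\Vert\leq\theta$. Assume that $\Fix(\psi)$ contains no nonconstant geodesic loop based at $x$ of length at most $1/4$. Then every geodesic of length less than $\pi$ from $x$ to a point of $\Fix(\psi)$ is contained in $\Fix(\psi)$.
\end{theorem}

\begin{proof}
Write $P=d\psi_{x}$. We first show that $M$ is not collapsed at $x$.

\medskip
\noindent\textbf{Claim:} $\ell_{M}(x)>1/4$.

\noindent\textbf{Proof of Claim:} Suppose that $\ell=\ell_{M}(x)\leq1/4$, so that $\inj(x)=\ell/2$. Take $v\in T_{x}M$ with $|v|=\ell$ and $\exp_{x}v=x$. Then $\exp_{x}Pv=\psi(x)=x$. Let $\tilde{c}$ be the straight segment from $v$ to $Pv$. By (C4), its projection $c$ is a closed curve of length at most $\theta\sinh\ell<\ell/2$. Thus $c$ lies in the open ball $W$ of radius $\inj(x)$ about $x$.

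By (C1), we can lift the radial geodesics of $W$ starting from $v$. This defines a continuous map $s:W\rightarrow B_{x}$ with $\exp_{x}\circ\,s=Id$ and $s(x)=v$. The paths $\tilde{c}$ and $s\circ c$ are lifts of $c$ with the same initial point, so they coincide. Comparing their final points gives $Pv=v$. Hence $\psi$ fixes the loop $t\mapsto\exp_{x}(tv)$ pointwise, contrary to the hypothesis.\hfill$\diamond$

\medskip
The claim gives $\inj(x)>1/8$. Let $\sigma(t)=\exp_{x}(tv)$, $t\in[0,1]$, be a geodesic of length $L<\pi$ which ends in $\Fix(\psi)$. By Theorem \ref{CGT}, the injectivity radius is at least $\iota$ along $\sigma$. The geodesic $\tau(t)=\psi(\sigma(t))=\exp_{x}(tPv)$ has the same endpoints and the same speed as $\sigma$. By (C4),
\[
d(\sigma(t),\tau(t))\leq\theta\sinh\pi<\iota.
\]
So there is a unique minimizing segment from $\sigma(t)$ to $\tau(t)$, and it depends continuously on $t$.

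Put $m=\sigma(1/2)$, and lift $\sigma$ to the straight segment $\tilde{\sigma}$ in $B_{m}$ which passes through the origin. It runs from $-w$ to $w$, where $|w|=L/2$. Lift the minimizing segment from $\sigma(t)$ to $\tau(t)$ starting at $\tilde{\sigma}(t)$, and call its endpoint $\tilde{\tau}(t)$. This is possible by (C1), since $L/2+\iota<\pi$. Then $\tilde{\tau}$ is a lift of $\tau$, and it also runs from $-w$ to $w$.

By (C2), $\tilde{\tau}$ has speed at most $L$ for the round metric on $B_{m}$. For that metric, $\tilde{\sigma}$ is the unique minimizing geodesic from $-w$ to $w$, because $L<\pi$, and its length is $L$. It follows that $\tilde{\tau}=\tilde{\sigma}$. Therefore $\psi$ fixes $\sigma$ pointwise.
\end{proof}

Such rotations exist in every large group. The constant in the next lemma does not depend on the metric.

\begin{lemma}\label{existence}
Let $M$ be a closed, connected, oriented $4$-manifold with $\chi(M)>0$. There is an integer $N(M)$ such that, for any metric on $M$, every finite group of at least $N(M)$ isometries contains an orientation preserving element $\psi\neq Id$ with these properties:
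\begin{enumerate}
\item[i.] $\chi(\Fix(\psi))=\chi(M)$,
\item[ii.] $\Vert d\psi-Id\Vert\leq\theta$ on every component of $\Fix(\psi)$ of positive Euler characteristic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the number of simplices in a triangulation of $M$. It bounds the total Betti number of $M$ over every field.

Consider an orientation preserving isometry $\tau\neq Id$ of finite order. Its fixed set consists of points and closed surfaces. We claim that there are at most $b$ of them. Let $\tau_{0}$ be a power of $\tau$ of prime order $p$. By Smith theory (see \cite[Chapter III]{Bre}), the total Betti number of $\Fix(\tau_{0})$ modulo $p$ is at most $b$. A component $Y$ of $\Fix(\tau_{0})$ which meets $\Fix(\tau)$ is invariant under $\tau$. Either it is fixed pointwise, or it contains finitely many fixed points of $\tau$. In the second case their number is the Lefschetz number of $\tau|_{Y}$. This is at most the total rational Betti number of $Y$, hence at most its total Betti number modulo $p$. Summing over $Y$ proves the claim.

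The linear automorphisms of finite order of $H_{\ast}(M;\mathbb{Q})$ have bounded order. Let $h$ be a common multiple of these orders, and put $e=2h\cdot b!$. Let $Q$ be the cardinality of a finite cover of $O(4)$ by sets of diameter at most $\theta$ in the operator norm.

By Theorem \ref{Mundet}, a group of order at least $N$ contains an element of order at least $\sqrt{N/C(M)}$. Let $\varphi$ be its square, which preserves the orientation, and put $\varphi_{1}=\varphi^{e}$. We choose $N=N(M)$ so large that the order of $\varphi_{1}$ must exceed $Q^{b}$.

Mark one point, with an orthonormal frame, in each component of $\Fix(\varphi_{1})$. There are at most $b$ marked points. By the pigeonhole principle, two distinct powers of $\varphi_{1}$ have differentials within $\theta$ of each other at all of them. Their quotient $\psi\neq Id$ is a power of $\varphi_{1}$, and $\Vert d\psi-Id\Vert\leq\theta$ at every marked point. As $h$ divides $e$, the isometry $\psi$ acts trivially on rational homology. This proves (i).

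Let $Y$ be a component of $\Fix(\psi)$ with $\chi(Y)>0$. It is a point, a sphere or a projective plane. Since $\varphi$ commutes with $\psi$, it permutes the components of $\Fix(\psi)$, and so $\varphi^{b!}$ preserves $Y$. The isometry $\varphi_{1}$ is an even power of $\varphi^{b!}$. It therefore acts trivially on $H_{\ast}(Y;\mathbb{Q})$ and has a fixed point in $Y$. Since $\Fix(\varphi_{1})\subset\Fix(\psi)$, the whole component of $\Fix(\varphi_{1})$ through that point lies in $Y$. Thus $Y$ contains a marked point. As $d\psi$ is parallel along $Y$, property (ii) follows.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Assume condition (b), with a finite isometry group. If $M$ is not orientable, we pass to its orientable double cover, and use that cover to define $N(M)$. All isometries lift, and both sides of (\ref{sharp}) are doubled. So we may assume that $M$ is oriented.

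Take $\psi$ as in Lemma \ref{existence}. Let $F$ be the union of the components of $\Fix(\psi)$ of positive Euler characteristic. Let $U\subset F$ consist of the isolated points of $F$ together with the sets $U_{\Sigma}$ of Lemma \ref{surface}, where $\Sigma$ ranges over the surfaces in $F$. By Theorem \ref{rotations}, a geodesic of length less than $\pi$ with endpoints in $U$ lies in $\Fix(\psi)$, and hence in $F$. Thus $U$ is tight in $F$. Lemmas \ref{volume} and \ref{surface} give
\[
\frac{\Vol(M)}{\omega_{4}}\geq\frac{\chi(F)}{2}\geq\frac{\chi(\Fix(\psi))}{2}=\frac{\chi(M)}{2}.
\]
If equality holds in (\ref{sharp}), Lemma \ref{surface} shows that $U=F$ and that the surfaces in $F$ are round. Then $M$ is round by Lemma \ref{volume}.\qed

\section{Applications}

\subsection{Proof of Corollary \ref{spheres}}

We need to bound the dimension of the zero set of a suitable Killing field. The following lemma is a standard consequence of the slice theorem.

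\begin{lemma}\label{dimension}
Let $M$ be a closed, connected Riemannian $n$-manifold of cohomogeneity $c<n$ and symmetry rank $r$. Then $M$ has a nonzero Killing field whose zero set has dimension at most $\min\{c,n-2r\}$ or is empty.
\end{lemma}

\begin{proof}
Let $G$ be the identity component of the isometry group and let $T$ be a maximal torus. Choose a Killing field which generates a dense subgroup of $T$. Its zeros are the fixed points of $T$. Let $Y$ be a component of this set. The torus acts faithfully on the normal space of $Y$ at any point, and so $\dim Y\leq n-2r$.

Choose $x\in Y$ whose stabilizer $H$ has the least dimension and, subject to this, the fewest components. Let $\nu$ be the normal space to the orbit $Gx$ at $x$. By the slice theorem, the points of $Y$ near $x$ have stabilizers conjugate to $H$, and hence
\[
T_{x}Y\subset T_{x}(Gx)\oplus\nu^{H}.
\]
The vectors of $\mathfrak{g}$ fixed by $T$ form the Lie algebra of $T$, which lies in $\mathfrak{h}$. So $T$ fixes no nonzero vector of $T_{x}(Gx)=\mathfrak{g}/\mathfrak{h}$, and therefore $T_{x}Y\subset\nu^{H}$. Again by the slice theorem, every orbit near $Gx$ has codimension at least $\dim\nu^{H}$. The orbits of codimension $c$ form a dense set, so $\dim Y\leq c$.
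\end{proof}

Under condition (i) or (ii) of the corollary, the lemma gives a Killing field whose zero set has dimension at most $3$. Its components have even dimension, so condition (a) of Theorem \ref{main} holds. Condition (iii) is condition (b). Since $\chi(S^{n})=2$, the corollary follows.\qed

\subsection{Volume and Euler characteristic}\label{further}

The preceding argument applies to any closed manifold. Combined with Bishop's inequality, it bounds the Euler characteristic.

\begin{corollary}
Let $M$ be a closed, connected Riemannian manifold of even dimension $n\geq4$ and cohomogeneity at most $3$. If $K\leq1$ and $\operatorname{Ric}\geq(n-1)\delta>0$, then $\chi(M)\leq2\delta^{-n/2}$.
\end{corollary}

\begin{proof}
By Lemma \ref{dimension} and Theorem \ref{main}, $\omega_{n}\chi(M)/2\leq\Vol(M)$. By Bishop's inequality, $\Vol(M)\leq\delta^{-n/2}\omega_{n}$.
\end{proof}

With less symmetry, we still obtain (\ref{sharp}) up to a factor which does not depend on the dimension. Recall that the curvature operator of a $4$-manifold $Y$ splits locally along $\Lambda^{2}=\Lambda^{+}\oplus\Lambda^{-}$. It has two diagonal blocks $A$ and $C$ of equal trace, and an off-diagonal block $B$. In terms of Hilbert--Schmidt norms, the Chern--Gauss--Bonnet formula reads (see \cite[Chapter 6]{Bes})
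\begin{equation}\label{CGB}
8\pi^{2}\chi(Y)=\int_{Y}\left(|A|^{2}+|C|^{2}-2|B|^{2}\right).
\end{equation}

\begin{corollary}
Let $M$ be a closed, connected Riemannian manifold of even dimension $n\geq6$ and cohomogeneity at most $5$. If $|K|\leq1$, then $\Vol(M)\geq\omega_{n}\chi(M)/4$.
\end{corollary}

\begin{proof}
By Lemma \ref{dimension}, some Killing field has a zero set whose components have dimension $0$, $2$ or $4$. Points and surfaces were treated in the proof of Theorem \ref{main}. In view of Theorem \ref{Killing}, it suffices to show that a closed $4$-manifold $Y$ with $|K|\leq1$ satisfies $\Vol(Y)/\omega_{4}\geq\chi(Y)/4$.

Let $a_{i}$ and $c_{j}$ be the eigenvalues of $A$ and $C$ at a point. Each number $a_{i}+c_{j}$ is the sum of the curvatures of two orthogonal planes, so $|a_{i}+c_{j}|\leq2$. Let $[m-w,m+w]$ be the smallest interval containing the $a_{i}$. Then $0\leq w\leq2$ and $|c_{j}+m|\leq2-w$. Since the traces of $A$ and $C$ are equal,
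\[
|A|^{2}+|C|^{2}+6m^{2}=\sum_{i}(a_{i}-m)^{2}+\sum_{j}(c_{j}+m)^{2}\leq3w^{2}+3(2-w)^{2}\leq12.
\]
Formula (\ref{CGB}) now gives $8\pi^{2}\chi(Y)\leq12\Vol(Y)$, which is the required inequality.
\end{proof}

Finally, consider the algebraic curvature tensor with
\[
A=\operatorname{diag}(5/3,\,5/3,\,-7/3),\qquad C=\tfrac{1}{3}Id,\qquad B=0.
\]
Its sectional curvatures fill $[-1,1]$, and it is invariant under a subgroup $U(2)\subset SO(4)$. For this tensor the integrand of (\ref{CGB}) equals $34/3$, whereas for the round sphere it equals $6$. This is the ratio $17/9$ mentioned in the introduction. It shows that Theorem \ref{main} has no pointwise counterpart, even at a point fixed by a large group of isometries.

\end{document}
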